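\documentclass[a4paper,10pt,reqno]{amsart}

\usepackage{amsthm,amsmath,amsfonts,amssymb}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}

\newcommand{\step}[2]{\par\medskip\noindent\underline{\it Step~#1.} \emph{#2}\par\nopagebreak\noindent\ignorespaces}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\Ha}{\mathcal{H}}
\newcommand{\comp}{\subset\subset}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{defin}[thm]{Definition}
\newtheorem{thmmain}{Theorem}
\renewcommand{\thethmmain}{\Alph{thmmain}}

\title[A short proof of the $\eps-\eps^\beta$ property]{A short proof of the $\eps-\eps^\beta$ property in the isoperimetric problem with double density}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Pratelli and Saracco on the $\eps-\eps^\beta$ property for a double density, with the same assumptions and the same exponent. The competitor is the image of the given set under one explicit diffeomorphism.
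\end{abstract}

\maketitle

\section{Introduction}

Let $N\geq 2$. A \emph{double density} on $\R^N$ is a pair of lower semi-continuous (l.s.c.) functions $f:\R^N\to(0,+\infty)$ and $h:\R^N\times\Sph^{N-1}\to(0,+\infty)$. It assigns to a set $E\subseteq\R^N$ of locally finite perimeter, with reduced boundary $\partial^*E$ and outer normal $\nu_E$, the volume and the perimeter
\begin{align*}
|E|:=\int_E f(y)\,dy\,, && P(E):=\int_{\partial^*E}h(y,\nu_E(y))\,d\Ha^{N-1}(y)\,.
\end{align*}
The two arguments of $h$ are called the \emph{spatial} and the \emph{angular} variable, and one speaks of a \emph{single density} when $h(y,\nu)=f(y)$. For the problem of minimising $P$ at fixed volume, see for instance~\cite{BCS,CP,MP,PS} and the works cited there.

Most comparison arguments for this problem alter the volume slightly, and one has to restore it at a small cost in perimeter. In the Euclidean case, Almgren's volume-fixing variations~\cite{Alm} correct a volume $\eps$ at a cost $C|\eps|$. This linear bound may fail for densities which are not Lipschitz, and Cinti and Pratelli~\cite{CP} proposed the following substitute.

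\begin{defin}[The $\eps-\eps^\beta$ property]\label{def}
Let $\beta\in[0,1]$. A set $E$ of locally finite perimeter has the $\eps-\eps^\beta$ property if to each open ball $B$ with $\Ha^{N-1}(B\cap\partial^*E)>0$ there correspond $C,\,\bar\eps>0$ such that, whenever $|\eps|<\bar\eps$, some set $F$ satisfies
\begin{align}\label{eq:prop}
F\Delta E\comp B\,, && |F|-|E|=\eps\,, && P(F)-P(E)\leq C|\eps|^\beta\,.
\end{align}
\end{defin}

Both differences are computed inside $B$, so they make sense even if $|E|$ or $P(E)$ is infinite. The property was established in~\cite{CP} for a single density, and by Pratelli and Saracco~\cite[Theorem~A]{PS} for a double density. Our aim is to give a simple proof of the latter result, which reads as follows.

\begin{thmmain}[The $\eps-\eps^\beta$ property]\label{main}
Let $f$ and $h$ be locally bounded, and let $h$ be locally $\alpha$-H\"older in the spatial variable, with $0\leq\alpha\leq1$. Then every set $E\subseteq\R^N$ of locally finite perimeter has the $\eps-\eps^\beta$ property with
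\begin{equation}\label{eq:beta}
\beta=\frac{\alpha+(N-1)(1-\alpha)}{\alpha+N(1-\alpha)}\,.
\end{equation}
If $\alpha=0$, so that $\beta=\frac{N-1}N$, and $h$ is continuous in the spatial variable, then for each ball $B$ as in Definition~\ref{def} any constant $C>0$ is admissible, with $\bar\eps$ depending on $C$.
\end{thmmain}

As in~\cite{PS}, the H\"older assumption means that for each ball $B$ there is a constant $K$ with
\begin{equation}\label{eq:holder}
|h(y,\nu)-h(z,\nu)|\leq K|y-z|^\alpha\qquad\forall\,y,\,z\in B,\ \nu\in\Sph^{N-1}\,.
\end{equation}
For $\alpha=0$ this adds nothing to local boundedness. No continuity is asked of $f$, nor of $h$ in the angular variable. The boundedness and regularity results for isoperimetric sets in~\cite[Section~3]{PS} use only the statement of the property, and we do not repeat their short proofs.

The proof of Theorem~\ref{main} in~\cite{PS} follows the scheme of~\cite{CP}, as does the recent extension to clusters by Pratelli and Scattaglia~\cite{PSc}. One cuts a narrow cylinder out of $E$, shifts its content, and fills the gap. Since the cuts create new boundary, one has to classify the one-dimensional sections of $E$ by means of Vol'pert's theorem, select a base satisfying several estimates at once, select two cutting heights, and examine each face of the cylinder. In the proof below nothing is cut and no sections are taken. Once a point of $\partial^*E$ is fixed, the only object to be selected is an annulus, and the two signs of $\eps$ are handled together. The argument also gives slightly more: $F$ is the image of $E$ under a smooth diffeomorphism, and in the last claim the continuity of $h(\cdot,\nu)$ need not be uniform in $\nu$.

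The ingredients are all known. Deformations of the form $y\mapsto y+tX(y)$ are those of Almgren's lemma, see~\cite[Lemma~17.21]{Mag}. Bumps in the normal direction at a point of the reduced boundary are common in free boundary problems with a volume constraint~\cite{AAC,FMW}. Placing a cut-off on the cheapest of many layers is De Giorgi's averaging device~\cite{DG}. The idea of translating a piece of boundary rigidly, and the choice of scales in Steps~IV and~V below, come from~\cite{CP,PS}. What we add is the observation that a steep, well placed cut-off makes the classical deformation as efficient as the cut-and-paste construction.

We explain the idea in Section~\ref{sec:sketch} and list the textbook facts that we use in Section~\ref{sec:prel}. Section~\ref{sec:proof} contains the proof.

\subsection{An outline of the proof of Theorem~\ref{main}}\label{sec:sketch}

A deformation which tilts the normal looks unsuitable, because $h$ may jump under an arbitrarily small tilt. However, $h$ is bounded, so a tilt is harmless if it affects little area. We therefore take a ball of radius about $r$ centred at $x\in\partial^*E$, translate it by about $\delta\leq r$ in the direction $\pm\nu_E(x)$, and interpolate with the identity on an annulus of width $\delta$. Width and displacement being comparable, the map is uniformly Lipschitz. There are about $r/\delta$ disjoint annuli available, so one of them meets $\partial^*E$ in an area of order at most $\delta r^{N-2}$. Away from this annulus the normal does not change. Hence
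\begin{align*}
\big||F|-|E|\big|\approx\delta r^{N-1}\,, && P(F)-P(E)\lesssim\delta r^{N-2}+\delta^\alpha r^{N-1}\,,
\end{align*}
and the choice $r\approx\delta^{1-\alpha}$, which balances the last two terms, leads to~\eqref{eq:beta}.

\subsection{Some facts about sets of locally finite perimeter}\label{sec:prel}

Let $E$ have locally finite perimeter, and let $\mu$ be the restriction of $\Ha^{N-1}$ to $\partial^*E$, which is a Radon measure. We use De Giorgi's definition of $\partial^*E$. The definition through densities adopted in~\cite{PS} gives the same set and the same normal up to $\Ha^{N-1}$-negligible sets, hence the same perimeter. We write $B_r(x)$ for open balls and $\omega_{N-1}$ for the measure of the unit ball of $\R^{N-1}$. The next two results can be found in~\cite[Chapter~15]{Mag} and~\cite[Proposition~17.1]{Mag} respectively.

\begin{thm}[De Giorgi]\label{thm:DG}
For all $G\in{\rm C}^1_c(\R^N)$ and $e\in\Sph^{N-1}$ one has the Gauss--Green formula
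\begin{equation}\label{eq:GG}
\int_E\partial_eG\,dy=\int G\,\nu_E\cdot e\,d\mu\,.
\end{equation}
Moreover, at every $x\in\partial^*E$,
\begin{align}\label{eq:limits}
\lim_{r\searrow0}\frac{\mu(B_r(x))}{r^{N-1}}=\omega_{N-1}\,, &&
\lim_{r\searrow0}\frac1{\mu(B_r(x))}\int_{B_r(x)}\nu_E\,d\mu=\nu_E(x)\,.
\end{align}
\end{thm}

\begin{thm}[Diffeomorphic images]\label{thm:diffeo}
If $\Phi$ is a smooth diffeomorphism of $\R^N$, then $\Phi(E)$ has locally finite perimeter, and $\partial^*\Phi(E)=\Phi(\partial^*E)$ up to $\Ha^{N-1}$-negligible sets.
\end{thm}

The outer normal is a local notion, invariant under translations. Thus $\nu_{\Phi(E)}(\Phi(y))=\nu_E(y)$ whenever $\Phi$ is a translation in a neighbourhood of $y\in\partial^*E$. Finally, we need the Lebesgue point theorem~\cite[Theorem~5.16]{Mag}: if $w$ is a bounded Borel function, then for $\mu$-a.e.\ $x$ the $\mu$-average of $w$ on $B_r(x)$ tends to $w(x)$ as $r\searrow0$.

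\section{Proof of the \texorpdfstring{$\eps-\eps^\beta$}{eps-eps to the beta} property}\label{sec:proof}

The first three steps construct and estimate the competitor for arbitrary scales $\delta\leq r$. The last two choose the scales.

\begin{proof}[Proof of Theorem~\ref{main}]
Let $B$ be a ball with $\mu(B)>0$. The densities are locally bounded, positive and l.s.c., so for some $M\geq1$ they take values in $[1/M,M]$ on $B$ and on $B\times\Sph^{N-1}$. Fix $x\in B\cap\partial^*E$, and write $e=\nu_E(x)$ and $B_r=B_r(x)$. By~\eqref{eq:limits} we have $\int_{B_{2r}}(1-\nu_E\cdot e)\,d\mu=o(r^{N-1})$. Hence, setting $\Lambda=2^N\omega_{N-1}$ and $c=\omega_{N-1}/(8M)$, we find $r_0>0$ such that $B_{2r_0}\comp B$ and, for all $0<r\leq r_0$,
\begin{gather}
\mu(B_{2r})\leq\Lambda r^{N-1}\,,\label{eq:upper}\\
\frac1M\,\mu(B_r)-M\int_{B_{2r}}(1-\nu_E\cdot e)\,d\mu\geq4c\,r^{N-1}\,.\label{eq:lower}
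\end{gather}

\step{I}{Choice of the annulus and definition of the sets $F_t$.}
Let $0<\delta\leq r\leq r_0$. The set $B_{2r}\setminus B_r$ contains $\lfloor r/\delta\rfloor\geq r/(2\delta)$ disjoint annuli of the form $B_{\rho+\delta}\setminus B_\rho$, with $r\leq\rho\leq2r-\delta$. By~\eqref{eq:upper}, one of them, $A=B_{\rho+\delta}\setminus B_\rho$, satisfies
\begin{equation}\label{eq:annulus}
\mu(A)\leq2\Lambda\,\delta r^{N-2}\,.
\end{equation}
Take $\varphi\in{\rm C}^\infty_c(B_{\rho+\delta})$ with $0\leq\varphi\leq1$, $\varphi=1$ on $B_\rho$ and $|\nabla\varphi|\leq2/\delta$. For $|t|\leq\delta/4$ set
\begin{align*}
\Phi_t(y):=y+t\varphi(y)\,e\,, && F_t:=\Phi_t(E)\,.
\end{align*}
Since $t\varphi$ is $\frac12$-Lipschitz, $\Phi_t$ is a $2$-Lipschitz smooth diffeomorphism of $\R^N$, with Jacobian $1+t\,\partial_e\varphi>0$. It is the identity outside the support of $\varphi$. Therefore it maps $B_{\rho+\delta}$ onto itself, and $F_t\Delta E\comp B_{\rho+\delta}\comp B$.

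\step{II}{Evaluation of the volume.}
We claim that, for every bounded Borel function $g:\R^N\to\R$,
\begin{equation}\label{eq:swept}
\int g\,(\chi_{F_t}-\chi_E)\,dy=\int_0^t\!\int(g\circ\Phi_s)\,\varphi\,\nu_E\cdot e\,d\mu\,ds\,.
\end{equation}
For fixed $t$, each side is the integral of $g$ against a finite signed Borel measure, so it suffices to consider $g\in{\rm C}^\infty_c(\R^N)$. In this case the function
\[
G(y):=\int_0^{t\varphi(y)}g(y+\sigma e)\,d\sigma=\varphi(y)\int_0^tg(\Phi_s(y))\,ds
\]
is smooth and compactly supported, and its first expression gives
\[
\partial_eG=(g\circ\Phi_t)\,(1+t\,\partial_e\varphi)-g\,.
\]
By a change of variables, $\int_E\partial_eG\,dy$ is the left-hand side of~\eqref{eq:swept}. By~\eqref{eq:GG} it is also the right-hand side, and the claim follows.

Taking $g=f\chi_B$, we get $|F_t|-|E|=\int_0^tv(s)\,ds$, where $v$ is the bounded function
\[
v(s)=\int(f\circ\Phi_s)\,\varphi\,d\mu-\int(f\circ\Phi_s)\,\varphi\,(1-\nu_E\cdot e)\,d\mu\,.
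\]
Since $\chi_{B_r}\leq\varphi\leq\chi_{B_{2r}}$ and $1-\nu_E\cdot e\geq0$, estimate~\eqref{eq:lower} yields $v\geq4c\,r^{N-1}$. So $|F_t|-|E|$ is continuous in $t$, it is at least $c\,\delta r^{N-1}$ for $t=\delta/4$, and it is at most $-c\,\delta r^{N-1}$ for $t=-\delta/4$. Consequently,
\begin{equation}\label{eq:volume}
\text{if }|\eps|\leq c\,\delta r^{N-1},\text{ then }|F_t|-|E|=\eps\text{ for some }|t|\leq\delta/4\,.
\end{equation}

\step{III}{Evaluation of the perimeter.}
For $y\in B\cap\partial^*E$ let
\[
w_\delta(y):=\sup_{z\in B\cap B_\delta(y)}h(z,\nu_E(y))-h(y,\nu_E(y))\ \in[0,M]\,.
\]
This is non-decreasing in $\delta$. It is Borel in $y$, because $(y,\nu)\mapsto\sup_{z\in B\cap B_\delta(y)}h(z,\nu)$ is l.s.c.

We only need to compare $F_t$ and $E$ inside $B_{\rho+\delta}$. There, by Theorem~\ref{thm:diffeo}, $\partial^*F_t$ consists of two pieces, up to a negligible set. The first is the translate of $\partial^*E\cap B_\rho$ by $te$, with unchanged normals. The second is $\Phi_t(\partial^*E\cap A)$, whose $\Ha^{N-1}$-measure is at most $2^{N-1}\mu(A)$ because $\Phi_t$ is $2$-Lipschitz. Using~\eqref{eq:annulus} and setting $C_1=2^NM\Lambda$, for all $|t|\leq\delta/4$ we obtain
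\begin{equation}\label{eq:perimeter}\begin{split}
P(F_t)-P(E)&\leq2^{N-1}M\mu(A)+\int_{B_\rho}\Big(h(y+te,\nu_E(y))-h(y,\nu_E(y))\Big)\,d\mu(y)\\
&\leq C_1\,\delta r^{N-2}+\int_{B_{2r}}w_\delta\,d\mu\,.
\end{split}\end{equation}

\step{IV}{Choice of $r$ and $\delta$ for a H\"older function $h$.}
Let $\bar\eps=c\,r_0^N$. For $\eps=0$ we take $F=E$. For $0<|\eps|<\bar\eps$ we define $\lambda\in(0,1)$, $\delta$ and $r$ by
\begin{align*}
|\eps|=\bar\eps\,\lambda^{\alpha+N(1-\alpha)}\,, && \delta=r_0\lambda\,, && r=r_0\lambda^{1-\alpha}\,.
\end{align*}
Then $\delta\leq r\leq r_0$ and $c\,\delta r^{N-1}=|\eps|$, so~\eqref{eq:volume} provides a set $F=F_t$ with $|F|-|E|=\eps$. By~\eqref{eq:holder} we have $w_\delta\leq K\delta^\alpha$, hence~\eqref{eq:perimeter} and~\eqref{eq:upper} give
\[
P(F)-P(E)\leq C_1\,\delta r^{N-2}+K\Lambda\,\delta^\alpha r^{N-1}=C_2\,\lambda^{\alpha+(N-1)(1-\alpha)}=C_2\,\bar\eps^{\,-\beta}|\eps|^\beta\,,
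\]
where $C_2=(C_1+K\Lambda r_0^\alpha)\,r_0^{N-1}$. This proves~\eqref{eq:prop}, and with it the first claim, for every $\alpha\in[0,1]$.

\step{V}{Choice of $r$ and $\delta$ for a continuous function $h$.}
Suppose that $h(\cdot,\nu)$ is continuous for each $\nu$, so that $w_\delta\to0$ pointwise as $\delta\searrow0$. Until now $x$ was any point of $B\cap\partial^*E$. Since $\mu(B)>0$, we may take it to be a Lebesgue point, with respect to $\mu$, of all the functions $w_{1/k}$, $k=1,2,\dots$ As $w_r\leq w_{1/k}$ for $r\leq1/k$, we deduce from~\eqref{eq:upper} that
\begin{equation}\label{eq:small}
\limsup_{r\searrow0}\frac1{r^{N-1}}\int_{B_{2r}}w_r\,d\mu\leq\Lambda\,\inf_kw_{1/k}(x)=0\,.
\end{equation}
Given $C>0$, fix $\theta\in(0,1)$ so small that $2C_1\theta\leq C(c\,\theta)^{\frac{N-1}N}$. By~\eqref{eq:small} there is $r_1\in(0,r_0]$ such that $\int_{B_{2r}}w_r\,d\mu\leq C_1\theta r^{N-1}$ for all $r\leq r_1$. Let $\bar\eps=c\,\theta r_1^N$. For $0<|\eps|<\bar\eps$, define $r<r_1$ by $|\eps|=c\,\theta r^N$, and let $\delta=\theta r$. Again~\eqref{eq:volume} provides a set $F=F_t$ with $|F|-|E|=\eps$. Since $w_\delta\leq w_r$, estimate~\eqref{eq:perimeter} gives
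\[
P(F)-P(E)\leq2C_1\theta\,r^{N-1}\leq C\big(c\,\theta r^N\big)^{\frac{N-1}N}=C|\eps|^{\frac{N-1}N}\,,
\]
which is the second claim.
\end{proof}

\end{document}
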